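\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iso}{\cong}
\newcommand{\res}[1]{{\downarrow_{#1}}}
\newcommand{\db}[1]{[\![#1]\!]}
\newcommand{\m}{\mathfrak{m}}

\numberwithin{equation}{section}
\newtheorem{defn}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}

\title{A short proof of Weiss' Theorem for pseudocompact modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A theorem of A.\ Weiss \cite{Weiss88}, dating from 1988, allows one to recognize a permutation lattice for a finite $p$-group from its restriction to a normal subgroup and from the fixed points of that subgroup. Weiss worked with lattices of finite rank, first over $\Z_p$ and then over its finite extensions \cite{Weiss93}; there are further treatments of the finite rank case by Roggenkamp \cite{Roggenkamp} and Puig \cite[App.\ 1]{Puig}. MacQuarrie, Symonds and Zalesskii enlarged the class of coefficient rings and removed the restriction on the rank:

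\begin{theorem}[{\cite[Thm 1.2]{MSZ}}]\label{MSZ theorem}
Let $G$ be a finite $p$-group with a normal subgroup $N$, and let $R$ be a complete discrete valuation ring of characteristic $0$ and residue characteristic $p$. A pseudocompact $RG$-lattice $U$ is a permutation module provided that
\begin{itemize}
\item $U$ is free as an $RN$-module,
\item $U^N$ is a permutation $RG$-module.
\end{itemize}
\end{theorem}

This result is used in the study of virtually free pro-$p$ groups \cite{Zalesskii} and of Picard groups of blocks \cite{BKL}. In finite rank it has been extended to characterizations of permutation modules \cite{MZ20, Estanislau}. Our purpose is to give it a short and elementary proof, which does not assume the finite rank case. The valuation of $R$ plays no part, so we obtain a little more:

\begin{theorem}\label{main}
Theorem \ref{MSZ theorem} holds for every commutative complete noetherian local ring $R$ of residue characteristic $p$ in which $p$ is not a zero divisor.
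\end{theorem}

The proof in \cite{MSZ} reduces to the case where $N$ is central of order $p$ and then passes to $U/U^N$, a lattice over $R[\omega]$ for $\omega$ a primitive $p$th root of unity. Its main step, after Weiss, is to show that a lattice which is monomial modulo $\omega-1$ is monomial \cite[Thm 8.6]{MSZ}. This step requires the existence of monomial covers, the exchange property, a theorem on inverse limits, and two finite rank results quoted from \cite{Weiss93}. One then has to return from $U/U^N$ to $U$. This settles the case where $p$ is prime in $R$, and the general case is deduced using Cohen's Structure Theorem and permutation covers.

We avoid monomial lattices and covers by running the induction on $U$ itself. Let $N$ be central of order $p$. The module of coinvariants $U_N\iso U^N$ is a finite sum of modules of the form $R[G/H]^I$, and we remove these one at a time, smallest $H$ first. To remove one, it is enough to find generators for it that lift to elements of $U$ fixed by subgroups $K$ with $KN=H$. When $H<G$, the theorem for $H$ supplies them. When $H=G$, they come from an eigenspace calculation in $(z-1)U$, where $z$ generates $N$. Thus $U$ is a finite iterated extension of permutation modules, and such extensions split. The argument is the same for finite and infinite rank, and for ramified and unramified $R$.

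Several ingredients are borrowed. The reduction to $|N|=p$, and the plan of treating the part induced from proper subgroups by induction and the remainder by diagonalization, come from Weiss' proof in the form given in \cite[\S 8]{MSZ}. That account, rather than the earlier finite rank texts, is the basis for our comparisons. The splitting of extensions of permutation modules is standard, and is used to complete inductions of a similar kind in \cite{EstanislauCyclic}, where Theorem \ref{MSZ theorem} is taken as known. Other debts are noted where they occur. We assume only basic facts about pseudocompact modules and profinite spaces, recalled below, and elementary group cohomology.

\section{Definitions, terminology and background}

\subsection{Algebras and modules}

Throughout, $R$ is as in Theorem \ref{main}, with residue field $k$, and $G$ is a finite $p$-group with normal subgroup $N$. Thus $RG$ is a local $\Z_p$-algebra. Its maximal ideal $\m$ is generated by that of $R$ and the elements $g-1$ for $g\in G$. A topological $RG$-module is \emph{pseudocompact} if it is an inverse limit of discrete modules of finite length. Unless we call them abstract, modules are pseudocompact and homomorphisms between them are continuous. For a set $J$ we write $M^J$ for the product of copies of $M$ indexed by $J$. For a subgroup $H$ we write $M^H$ for the fixed points and $M\res{H}$ for the restriction.

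We use the following standard facts, for $G$ and for its subgroups and quotients (see \cite[Ch.\ IV]{Gabriel} and \cite[\S\S 1, 2]{Brumer}).
\begin{itemize}
\item Pseudocompact $RG$-modules form an abelian category with products and exact inverse limits. Homomorphisms have closed image, and bijective homomorphisms are isomorphisms.
\item The \emph{free} modules $(RG)^J$ are projective, and every module is a quotient of a free module.
\item Taking continuous linear forms gives a duality between pseudocompact and abstract $k$-vector spaces, under which $k^J$ corresponds to $\bigoplus_J k$.
\end{itemize}
A \emph{lattice} is a module that is projective over $R$. A family $(u_j)_{j\in J}$ in a module $M$ \emph{converges to $0$} if every neighbourhood of $0$ contains $u_j$ for all but finitely many $j$. If in addition each $u_j$ is fixed by a subgroup $K_j$, then there is a unique homomorphism
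\[
\prod_{j\in J}R[G/K_j]\to M
\]
that sends the coset $K_j$ in the $j$th factor to $u_j$.

Put
\[
\overline{M}=M/\m M,\qquad M_N=M\Big/\sum_{n\in N}(n-1)M.
\]
Each is the cokernel of a natural $R$-linear map from a finite sum of copies of $M$ to $M$. Hence both are pseudocompact, and both constructions are right exact and commute with products and inverse limits. We have $\overline{R[G/K]}=k$ and $R[G/K]_N=R[G/KN]$.

\begin{lemma}\label{Nakayama}
An endomorphism $\alpha$ of $M$ that induces the identity on $\overline{M}$ is an automorphism. In particular, $\overline{M}=0$ implies $M=0$.
\end{lemma}

\begin{proof}
We have $(1-\alpha)^nM\subseteq\m^nM$, and any given open submodule contains $\m^nM$ for large $n$. So $\sum_{n\geqslant0}(1-\alpha)^n$ converges uniformly to an inverse of $\alpha$. For the last statement take $\alpha=0$.
\end{proof}

\subsection{Permutation modules}

\begin{defn}\label{permutation definition}
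A \emph{permutation module} is a module isomorphic to $\prod_{j\in J}R[G/H_j]$ for some family of subgroups $H_j$ of $G$.
\end{defn}

On collecting equal factors, such a product becomes a finite direct sum of modules $R[G/H]^I$. In \cite{MSZ} permutation modules are defined by means of pointed profinite bases; we check in Proposition \ref{definitions agree} that this makes no difference. The first of the two lemmas we need is well known (cf.\ \cite[Cor.\ 6.8]{MSZ}).

\begin{lemma}\label{splitting}
If $P$ and $Q$ are permutation modules, then every exact sequence $0\to P\to U\to Q\to0$ splits. In particular, $U$ is a permutation module.
\end{lemma}

\begin{proof}
Let $H\leqslant G$. The module $P\res{H}$ is a product of modules $R[H/L]$. By the Eckmann--Shapiro Lemma $H^1(H,R[H/L])\iso\operatorname{Hom}(L,R)$, which is $0$ since $R$ has no $p$-torsion. Hence $H^1(H,P)=0$, and $U^H\to Q^H$ is surjective.

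Write $Q$ as a finite sum of modules $R[G/H]^I$. For each summand, the cosets $H$ in its factors define an $R$-linear map $R^I\to Q^H$. This lifts to $U^H$ because $R^I$ is projective, and the lift extends to a homomorphism $R[G/H]^I\to U$. Together these homomorphisms form a section of $U\to Q$.
\end{proof}

The second lemma rests on the fact that a spanning set of a vector space contains a basis. It stands in for the exchange property used in \cite{MSZ}.

\begin{lemma}\label{basis}
Let $H\leqslant G$ and let $W=\varprojlim W_i$, where each $W_i$ is a finite direct sum of copies of $R[G/H]$; for example, $W=R[G/H]^I$. If $f:R[G/H]^J\to W$ induces a surjection $\overline{f}:k^J\to\overline{W}$, then $f$ restricts to an isomorphism $R[G/H]^{J'}\to W$ for some $J'\subseteq J$.
\end{lemma}

\begin{proof}
The dual of $\overline{f}$ embeds the dual of $\overline{W}$ in $\bigoplus_Jk$. Choose a set of standard basis vectors spanning a complement to this subspace, and delete their indices from $J$. Now $\overline{f}$ is an isomorphism, and we claim that so is $f$.

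A continuous linear form on $\overline{W}=\varprojlim\overline{W_i}$ factors through the image of $\overline{W}$ in some $\overline{W_i}$, and so through a linear form on $\overline{W_i}$. Lifting the coefficients of the latter to $R$, we see that our form is induced by a homomorphism $W\to W_i\to R[G/H]$. Applying this to each coordinate of $\overline{f}^{\,-1}$ gives $h:W\to R[G/H]^J$ with $\overline{h}=\overline{f}^{\,-1}$. Both $fh$ and $hf$ are automorphisms by Lemma \ref{Nakayama}, which proves the claim.
\end{proof}

A pointed profinite $G$-space $(X,*)$ is an inverse limit of finite pointed $G$-sets $(X_i,*)$ \cite[Lem.\ 5.6.4]{RZ}. The module with pointed basis $(X,*)$ is
\[
R\db{(X,*)}=\varprojlim M_i,\qquad\text{where } M_i=R[X_i]/R{*}.
\]
The next result is known (see \cite[Thm 2.2]{MZ14} and \cite[\S 2.3]{MSZ}). It serves only to reconcile the two definitions, and we prove it in order to be independent of those papers.

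\begin{prop}\label{definitions agree}
Up to isomorphism, the modules $R\db{(X,*)}$ are exactly the permutation modules of Definition \ref{permutation definition}.
\end{prop}

\begin{proof}
The product $\prod_jR[G/H_j]$ has as a pointed basis the one-point compactification of the discrete set $\bigsqcup_jG/H_j$.

For the converse, list representatives $H_1,\dots,H_n$ of the conjugacy classes of subgroups of $G$ so that $|H_1|\geqslant\dots\geqslant|H_n|$. For $0\leqslant a\leqslant n$, let $M_{i,a}\subseteq M_i$ be spanned by the points whose stabilizer is conjugate to one of $H_1,\dots,H_a$. An equivariant map can only enlarge stabilizers, so the transition maps respect these submodules. As inverse limits are exact, $R\db{(X,*)}$ has a finite filtration with factors
\[
W=\varprojlim W_i,\qquad W_i=M_{i,a}/M_{i,a-1}.
\]
Here $W_i$ is a finite sum of copies of $R[G/H]$, where $H=H_a$. Each map $W_i^H\to\overline{W_i}$ is surjective, hence so is $W^H\to\overline{W}$. Any surjection $R^J\to W^H$ therefore extends to a homomorphism $R[G/H]^J\to W$ to which Lemma \ref{basis} applies. So every factor $W$ is a permutation module, and Lemma \ref{splitting} completes the proof.
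\end{proof}

\section{Modules with trivial coinvariants}

Let $\omega$ be a primitive $p$th root of unity and put $t=\omega-1$. Recall that $\Z_p[\omega]$ is a discrete valuation ring with prime element $t$, in which $p$ is a unit multiple of $t^{p-1}$. The following lemma is a form of the diagonal case of Weiss' theorem on monomial lattices (cf.\ \cite[Prop.\ 8.2]{MSZ}). The proof is a congruence argument of the kind that goes back to Minkowski, and needs no assumption on the rank.

\begin{lemma}\label{diagonal}
Let $V$ be an abstract $\Z_p[\omega]G$-module on which $t$ acts injectively and with $\bigcap_nt^nV=0$. If $G$ acts trivially on $V/tV$, then $V$ is a direct sum of submodules on each of which every element of $G$ acts as a power of $\omega$.
\end{lemma}

\begin{proof}
We may suppose that $G$ acts faithfully. Each $g\in G$ acts as $1+ta_g$ for a unique $\Z_p[\omega]$-linear endomorphism $a_g$ of $V$.

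Suppose that $g^p=1$. For $0\leqslant i<p$ put $c_i=(\omega^i-1)/t$, so that $c_i\equiv i$ modulo $t$. On $V$ we have
\[
0=g^p-1=\prod_{i=0}^{p-1}(g-\omega^i)=t^p\prod_{i=0}^{p-1}(a_g-c_i).
\]
We may cancel $t^p$. The differences $c_i-c_j$ with $i\neq j$ are units, so the Chinese Remainder Theorem gives
\begin{equation}\label{eigenspaces}
V=\bigoplus_{i=0}^{p-1}V_i,\qquad V_i=\ker(a_g-c_i)=\ker(g-\omega^i).
\end{equation}

Since $a_{gh}=a_g+a_h+ta_ga_h$, reducing $a_g$ modulo $t$ defines a homomorphism from $G$ to the additive group $\operatorname{End}(V/tV)$, which is killed by $p$. We claim that it is injective. If not, its kernel contains an element $g$ of order $p$. For this $g$ and for $i\neq0$ we have
\[
V_i=c_iV_i=a_gV_i\subseteq V_i\cap tV=tV_i,
\]
whence $V_i=0$. So $g$ acts trivially, a contradiction.

Thus $G$ is elementary abelian. Every element of $G$ therefore has a decomposition \eqref{eigenspaces}, and its summands are $G$-invariant. Decomposing with respect to each element in turn gives the result.
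\end{proof}

\begin{prop}\label{trivial coinvariants}
Suppose that $N$ is central of order $p$. Let $U$ be an $RG$-module without $p$-torsion such that $G$ acts trivially on $U_N$. Then
\[
U=\sum_{K\leqslant G,\ KN=G}U^K.
\]
\end{prop}

\begin{proof}
Let $z$ generate $N$ and put $V=(z-1)U$, so that $U_N=U/V$. As $1+z+\dots+z^{p-1}$ kills $V$, we can make $V$ a $\Z_p[\omega]G$-module by letting $\omega$ act as $z$. Since $U$ has no $p$-torsion and $\bigcap_np^nU=0$, the element $t$ acts injectively on $V$ and $\bigcap_nt^nV=0$. For $g\in G$ we have $(g-1)U\subseteq V$ by hypothesis, and multiplying by $z-1$ gives $(g-1)V\subseteq tV$. So Lemma \ref{diagonal} applies. On each of the resulting summands every element of $G$ acts as some element of $N$, so the kernel $K$ of the action on that summand satisfies $KN=G$. Hence $V=\sum_{KN=G}V^K$.

Given $u\in U$, we may therefore write
\[
(z-1)u=\sum_{KN=G}(z-1)u_K,\qquad\text{with } u_K\in U \text{ and } (z-1)u_K\in V^K.
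\]
For $g\in K$, the element $(g-1)u_K$ lies in $V$ and is killed by $z-1$, so it is $0$. Thus $u_K\in U^K$. The element $u-\sum_Ku_K$ is killed by $z-1$, so the same reasoning shows that it lies in $U^G$.
\end{proof}

\section{Weiss' Theorem}

If $U\res{N}$ is free, then multiplication by the central element $\sum_{n\in N}n$ of $RG$ induces an isomorphism of $RG$-modules $U_N\to U^N$, as one sees on each factor $RN$. So Theorem \ref{main}, and with it Theorem \ref{MSZ theorem}, follows from Theorem \ref{coinvariant form} below. We first isolate the step that removes one summand from $U_N$.

\begin{lemma}\label{removal}
Let $N\leqslant H\leqslant G$. Let $U$ be an $RG$-module such that $U\res{N}$ is projective and $U_N=W\oplus W'$ with $W\iso R[G/H]^I$. Denote by $\varepsilon$ the composite $U\to U_N\to W\to\overline{W}$. Suppose that $(u_j)_{j\in J}$ is a family in $U$ converging to $0$ such that
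\begin{itemize}
\item each $u_j$ is fixed by a subgroup $K_j$ with $K_jN=H$,
\item the elements $\varepsilon(u_j)$ span a dense subspace of $\overline{W}$.
\end{itemize}
Then there is an exact sequence $0\to P\to U\to U'\to0$ in which $P$ is a permutation module, $U'\res{N}$ is projective and $U'_N\iso W'$.
\end{lemma}

\begin{proof}
The family defines a homomorphism $f:P=\prod_{j\in J}R[G/K_j]\to U$, and $P_N=R[G/H]^J$. Let $q:U_N\to W$ be the projection. The map $k^J\to\overline{W}$ induced by $qf_N:P_N\to W$ has closed and dense image, so it is surjective. By Lemma \ref{basis}, after shrinking $J$ we may suppose that $qf_N$ is an isomorphism.

Because $U\res{N}$ is projective, the composite
\[
U\longrightarrow U_N\xrightarrow{\ q\ }W\xrightarrow{(qf_N)^{-1}}P_N
\]
lifts to an $RN$-homomorphism $r:U\to P$. Then $rf$ induces the identity on $P_N$, so it is an automorphism of $P\res{N}$ by Lemma \ref{Nakayama} for the group $N$. Hence $f$ is injective and split over $N$, and its cokernel $U'$ is projective over $N$. Finally, $f_N(P_N)$ is a complement to $\ker q=W'$, so that $U'_N=U_N/f_N(P_N)\iso W'$.
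\end{proof}

\begin{theorem}\label{coinvariant form}
Let $U$ be a pseudocompact $RG$-module. If $U\res{N}$ is projective and $U_N$ is a permutation module, then $U$ is a permutation module.
\end{theorem}

\begin{proof}
We use induction on $|G|$. There is nothing to prove if $N=1$. Otherwise $N$ contains a subgroup $Z$ of order $p$ that is central in $G$. The $R[G/Z]$-module $U_Z$ is projective over $N/Z$, and $(U_Z)_{N/Z}=U_N$ is a permutation $R[G/Z]$-module. So $U_Z$ is a permutation module by induction. As $U\res{Z}$ is projective, we may replace $N$ by $Z$ and assume that $N$ is central of order $p$.

Write
\[
U_N=R[G/H_1]^{I_1}\oplus\dots\oplus R[G/H_s]^{I_s},
\]
where the sets $I_a$ are non-empty and the subgroups $H_a$, which necessarily contain $N$, are distinct. We use a second induction, on $s$. If $s=0$ then $U=0$ by Lemma \ref{Nakayama}. Otherwise let $H$ be one of the $H_a$ of least order, let $W$ be the corresponding summand and let $W'$ be the sum of the others. We find a family $(u_j)$ as in Lemma \ref{removal}. There are two cases.

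\begin{itemize}
\item $H=G$. Then $W'=0$ by the choice of $H$, so $G$ acts trivially on $U_N$. Being projective over $RN$, the module $U$ has no $p$-torsion. By Proposition \ref{trivial coinvariants} it is the sum of the finitely many closed $R$-submodules $U^K$ with $KN=G$. Each $U^K$ is a quotient of a free $R$-module, so it is topologically generated by a family converging to $0$. The union of these families is as required.

\item $H<G$. The hypotheses of the theorem pass to $U\res{H}$, so by the first induction
\[
U\res{H}=\prod_jR[H/K_j],\qquad U_N\res{H}=\prod_jR[H/K_jN]
\]
for some subgroups $K_j$ of $H$. Let $u_j\in U$ be the coset $K_j$ in the $j$th factor; these elements converge to $0$. The $R$-module $(U_N)^H$ is topologically generated by the orbit sums, one from each factor $R[H/K_jN]$. It contains $W^H$, so it maps onto $\overline{W}$. As $G$ acts trivially on $\overline{W}$, the image of the $j$th orbit sum is
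\[
|H:K_jN|\,\varepsilon(u_j),
\]
which is $0$ unless $K_jN=H$. Hence those $u_j$ for which $K_jN=H$ form a family as required.
\end{itemize}

In both cases Lemma \ref{removal} provides an exact sequence $0\to P\to U\to U'\to0$ in which $P$ is a permutation module, $U'\res{N}$ is projective and $U'_N\iso W'$. By the induction on $s$, the module $U'$ is a permutation module. By Lemma \ref{splitting}, so is $U$.
\end{proof}

\end{document}
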